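\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\title{Exact Asymptotics for Undirected Diffusion Limited Aggregation on a Cayley Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusion limited aggregation on a Cayley tree with $l$ generations, $m$ branches per site and site capacity $b$, when the particles may step back towards the root with an arbitrary weight $\lambda\ge0$. We determine rigorously the distribution and all moments of the number of particles at saturation, with errors that are exponentially small in $\sqrt l$. The fluctuations follow a Gumbel law. The density decays as $\exp[-\sqrt{2l\ln m\,\ln\max(m,\lambda)/b}\,]$, and we compute its prefactor in the ballistic phase $\lambda<m$, in the diffusive phase $\lambda>m$, at the critical point, and across the critical window. The directed limit $\lambda=0$, which is related to digital search trees, yields a proof of a conjecture of Janson and Thacker.
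\end{abstract}
\maketitle

\section{Introduction}

Diffusion limited aggregation (DLA) \cite{WS} is hard to analyze because its branches compete. The chance that a branch captures the next particle depends on the shape of the whole cluster, and a branch that gets ahead starves the others. A Cayley tree on which the cluster grows from the leaves towards a source at the root keeps this competition while removing all loops. (Growth away from the root is a different problem \cite{BPP}.) Bradley and Strenski \cite{BS} introduced such a model with particles that only move downwards. The basic observable in this directed DLA (DDLA) is the number $n_l$ of particles needed to saturate a tree with $l$ generations.

Majumdar \cite{M} generalized the DDLA to trees with $m$ branches whose sites hold up to $b$ particles. By a traveling front argument he found that the density at saturation decays roughly as $m^{-\sqrt{2l/b}}$ and that $\ln n_l$ has a width of order $l^{-1/2}$. He also connected $n_l$ with the height of digital search trees \cite{AS,KS}. The directed model has since been studied rigorously under the name of border aggregation. Thacker and Volkov \cite{TV} obtained bounds on $n_l$ and conjectured that it is asymptotically Gaussian. The sharpest published result known to us is due to Janson and Thacker \cite{JT}. Using the analysis of digital search trees in Ref.~\cite{DFHN}, they proved for $m=2$ and $b=1$ that
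\begin{equation}
n_l=\frac{\sqrt l}{e}\,2^{\,l-\sqrt{2l}}\left[1+\frac{\ln l}{4\sqrt{2l}}+O(l^{-1/2})\right]
\label{JT}
\end{equation}
in probability. They obtained the leading term of the average $\langle n_l\rangle$ and conjectured that Eq.~(\ref{JT}) holds in full for the average as well. Cooper and Frieze \cite{CF} found the order of magnitude of $n_l$ for general $m$ in a directed model with a slightly different stopping rule.

These works all use the fact that a directed particle never leaves the subtree that it has entered. Different subtrees then evolve independently, and there is a closed recursion in $l$. Both properties are lost once the particle really diffuses, since every growing arm then draws flux from all the others. Hastings and Halsey \cite{HH} studied undirected growth on the binary tree by heuristic extremal arguments. They predicted a transition between ballistic and diffusion controlled growth, with additional corrections to the cluster size at the critical point. The undirected model is the first of the open problems listed in Ref.~\cite{M}, and we know of no rigorous analysis of it.

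In this paper we solve the undirected model asymptotically, for all $m$ and $b$ and for any bias of the walk. We show that $n_l$ behaves, up to stretched exponentially small errors, as the minimum of $m^{l-1}$ independent copies of an explicit random variable. This gives the limit law, all the moments, and the density with its exact amplitude on both sides of the transition and within it. For example, simple random walkers saturate a large binary tree with $2/3$ as many particles as directed walkers. We use no recursion in $l$. Instead we realize the aggregate by deleting events from a process of noninteracting arms, and we show that the deletions almost never affect the winning arm. The representation of the noninteracting process by first passage times is the one used for directed growth in Refs.~\cite{AS,JT}.

Section II defines the model and states the results. Section III treats a single arm, and Section IV controls the interaction between arms. The Gumbel law and the phase diagram are derived in Section V. Section VI returns to the directed limit, and Section VII concludes. Two calculations are given in the appendices.

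\section{The Undirected $b$-DLA Model and Its Solution}

Consider a rooted tree with $l$ generations in which each internal site has $m\ge2$ daughters. We put $L=l-1$ and measure the height $h(v)$ of a site from the bottom. The $M=m^L$ leaves have height $0$ and the root has height $L$. A site is \emph{full} if it holds $b\geq1$ particles. It is \emph{sticky} if it is a leaf or has a full daughter.

The tree is initially empty, and particles are released from the root one at a time. A particle stays forever at the first sticky site that it visits. From any other site it steps to the mother with probability $\lambda/(\lambda+m)$ and to each daughter with probability $1/(\lambda+m)$. From the root it steps to a uniformly chosen daughter. The process ends when the root is full, and $n_l\le 2bM$ is the total number of particles released.

This is the $\lambda$-biased walk \cite{Lyons}. The value $\lambda=0$ gives the $b$-DDLA of Ref.~\cite{M}, and $\lambda=1$ gives the simple random walk. The height of the walker has no drift at $\lambda=m$.

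Let $\theta=\lambda/m$ and $R_n=1+\theta+\dots+\theta^{n-1}$, with $R_0=0$. Define
\begin{equation}
\tau_j=(m-1)\sum_{i=1}^\infty m^{-i-j}\,\frac{R_i}{R_{i+j}},\qquad
X=\sum_{j=0}^\infty\tau_j\Gamma_j,\qquad F(x)=\Prob[X\le x],
\label{tau}
\end{equation}
where the $\Gamma_j$ are independent and each is a sum of $b$ independent exponential variables of unit mean. Let $x_l$ be the solution of $MF(x_l)=1$.

Throughout, $l$ is large, $c$ denotes positive constants, and $A\asymp B$ means that $A/B$ is bounded above and below by positive constants. We prove the following statements.

\medskip
\noindent\textbf{(A) Distribution and moments.} Uniformly for $\lambda$ in any bounded interval $[0,\lambda_0]$, and for every fixed integer $p\ge1$,
\begin{align}
&\sup_{x\ge0}\left|\Prob[n_l>Mx]-e^{-MF(x)}\right|=O(e^{-c\sqrt L}),\label{law}\\
&\langle n_l^p\rangle=\left[1+O(e^{-c\sqrt L})\right]M^p\int_0^1p\,x^{p-1}e^{-MF(x)}\,dx .\label{mom}
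\end{align}

\noindent\textbf{(B) Fluctuations.} Fix $\lambda$ and put
\begin{equation}
\Lambda=\max(m,\lambda),\qquad K=\sqrt{\frac{2L\ln m}{b\ln\Lambda}} .
\end{equation}
Then, with convergence of all moments,
\begin{equation}
\Prob\left[bK\left(\frac{n_l}{Mx_l}-1\right)>y\right]\longrightarrow\exp(-e^y).
\label{gumbel}
\end{equation}
In particular, with $\gamma_E$ denoting Euler's constant,
\begin{equation}
\langle n_l\rangle=Mx_l\left[1-\frac{\gamma_E+o(1)}{bK}\right],\qquad
\frac{\sqrt{\mathrm{Var}\,n_l}}{\langle n_l\rangle}=\frac{\pi+o(1)}{\sqrt6\,bK}.
\label{meanvar}
\end{equation}

\noindent\textbf{(C) The two phases and the critical point.} For fixed $\lambda\ne m$,
\begin{equation}
\langle n_l\rangle=\frac{b\kappa\sqrt\Lambda}{e}\,K\,m^L\Lambda^{-K}\left[1+\frac{\ln K}{2bK}+O(K^{-1})\right],\qquad
\kappa=\begin{cases}\dfrac{m(m-\lambda)}{m^2-\lambda},&\lambda<m,\\[3mm]\dfrac{\lambda-m}{\lambda-1},&\lambda>m.\end{cases}
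\label{off}
\end{equation}
For $\lambda=m$ the factor $K$ is absent:
\begin{equation}
\langle n_l\rangle=\frac{b\,m^{3/2}}{m-1}\,m^{L-K}\left[1+\left(\frac1{2b}-\frac{m+3}{2(m-1)}\right)\frac{\ln K}{K}+O(K^{-1})\right].
\label{crit}
\end{equation}

\noindent\textbf{(D) The critical window.} If $\lambda=m\exp(\alpha\sqrt{b/2L})$ with $\alpha$ fixed, then
\begin{equation}
\frac{\langle n_l\rangle_\lambda}{\langle n_l\rangle_{\lambda=m}}
=\exp\left[-\int_0^1\ln\frac{e^{\alpha y}-1}{\alpha y}\,dy\right]\left[1+O(L^{-1/2})\right].
\label{window}
\end{equation}

In Sections III and IV all constants depend only on $m$, $b$ and $\lambda_0$, and on $p$ where it appears.

\section{The Growth of a Single Arm}

Consider the walk on the empty tree, stopped only at the leaves. Let $r_j$ be the probability that, starting from the root, it visits a given site of height $j$. This is the flux collected by the tip of an isolated arm. In Appendix A we show that
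\begin{equation}
r_j=\frac1{Mu_j},\qquad \tau_j\le u_j\le\tau_j+m^{-L}\qquad(0\le j\le L).
\label{rj}
\end{equation}
If particles arrive at unit rate, the tip therefore needs a time $Mu_j\Gamma_j$ to advance from height $j$ to height $j+1$. Thus $MX$ is essentially the time that an isolated arm needs to reach the root. There are $M$ possible arms, so we need the lower tail of $X$.

Since $R_n\le R_{n+1}\le(1+\theta)R_n$ for $n\geq1$, Eq.~(\ref{tau}) gives
\begin{equation}
\tau_0=1,\qquad m\le\tau_j/\tau_{j+1}\le m+\lambda .
\label{ratio}
\end{equation}
We have $\langle e^{-sX}\rangle=e^{-\phi(s)}$ with $\phi(s)=b\sum_j\ln(1+\tau_js)$. For small $x$, let $s$ be the saddle point, $\phi'(s)=x$, and put
\begin{equation}
q_j=\frac{\tau_js}{1+\tau_js},\qquad \nu=sx=b\sum_jq_j,\qquad V=b\sum_jq_j^2 .
\end{equation}
Let $k$ be the number of indices $j$ with $\tau_js\ge1$. By Eq.~(\ref{ratio}), $1-q_j\le m^{j+1-k}$ for $j<k$ and $q_j\le m^{k-j}$ for $j\ge k$. Hence $\nu$ and $V$ both equal $bk+O(1)$, and
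\begin{equation}
\ln s=-\ln\tau_k+O(1),\qquad \phi(s)=b\sum_{j<k}\ln(\tau_js)+O(1).
\label{kest}
\end{equation}
It follows that $\phi\asymp k^2$ and $\ln(1/x)\asymp k$. In Appendix B we prove the saddle point formulas
\begin{equation}
F(x)=\frac{e^{\nu-\phi(s)}}{\sqrt{2\pi\nu}}\left[1+O(\nu^{-1/2})\right],\qquad
\frac{xF'(x)}{F(x)}=\nu\left[1+O(\nu^{-1/2})\right].
\label{saddle}
\end{equation}

Let $\nu_l$ be the value of $\nu$ at $x=x_l$. Since $\ln F(x_l)=-L\ln m$, we find
\begin{equation}
\nu_l\asymp\ln(1/x_l)\asymp\sqrt L .
\label{orders}
\end{equation}
Differentiation gives $d\nu/d\ln s=\nu-V=O(1)$ and $d\ln x/d\ln s=-V/\nu$, so $d\nu/d\ln x$ is bounded. Therefore, for $x=x_le^y$ with $|y|\le2$,
\begin{equation}
\frac{xF'(x)}{F(x)}=\nu_l\left[1+O(L^{-1/4})\right],\qquad
\ln[MF(x)]=\nu_l\,y\left[1+O(L^{-1/4})\right].
\label{slope}
\end{equation}

We shall follow the arms only up to the height $J=\lceil L^{2/3}\rceil$. Let
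\[
F_h(x)=\Prob\Big[\sum_{i<h}u_i\Gamma_i\le x\Big].
\]
We need two facts, both valid uniformly for $x_l/e\le x\le ex_l$.

The first is that the truncation is harmless:
\begin{equation}
F_J(x)=F(x)\left[1+O(e^{-cJ})\right]=M^{-1}e^{O(\sqrt L)}.
\label{trunc}
\end{equation}
For $i<J$, Eqs.~(\ref{rj}) and (\ref{ratio}) give $u_i\le(1+e^{-cL})\tau_i$, so $F_J(x)\ge F(x/(1+e^{-cL}))$. The remainder $\sum_{i\ge J}\tau_i\Gamma_i$ has mean $O(m^{-J})$. With $\delta=m^{-J/2}$, Markov's inequality and independence give $F_J(x)[1-O(\delta)]\le F(x+\delta)$. Since $\delta/x=O(e^{-cJ})$, Eq.~(\ref{slope}) turns these two bounds into Eq.~(\ref{trunc}).

The second fact expresses that the arms are dilute. There is a constant $c_0>0$ such that
\begin{equation}
\sum_{h=1}^J\frac{F_h(x)}{\tau_h}\le\epsilon,\qquad\epsilon=e^{-c_0\sqrt L}.
\label{dilute}
\end{equation}
To see this, note that $\Prob[\Gamma_i\le y]\le y$, so $F_h(x)\le\prod_{i<h}\min(1,x/\tau_i)$. Let $h_0\asymp\sqrt L$ be the largest index with $\tau_{h_0}\ge\sqrt x$. For $1\le h\le h_0$ we have $F_h/\tau_h\le x/\tau_h\le\sqrt x$. For $h_0<h\le J$ we have $F_h\le x^{h_0/2}\le e^{-cL}$, whereas $1/\tau_h=e^{O(J)}$. Summing and using Eq.~(\ref{orders}) proves Eq.~(\ref{dilute}).

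\section{The Competition Between Arms}

\subsection{Screening of one site by the others}

Let $S$ be the current set of sticky sites, and let $\mu_S(v)$ be the probability that the next particle stops at $v\in S$. Since $S$ contains all the leaves,
\begin{equation}
\mu_S(v)\le r_{h(v)}.
\label{upper}
\end{equation}
For a lower bound, let $P_w(v)$ be the probability that the walk on the empty tree, started at $w$, visits $v$. Put
\[
\pi(w,v)=r_{h(w)}P_w(v)/r_{h(v)}.
\]
A walk that would have visited $v$ on the empty tree fails to stop there only if it first visits some other $w\in S$. This $w$ is neither a leaf nor a descendant of $v$. The probability of visiting $w$ and later $v$ is $r_{h(w)}P_w(v)$. Hence
\begin{equation}
\frac{\mu_S(v)}{r_{h(v)}}\ge1-\sum_w\pi(w,v),
\label{lower}
\end{equation}
where the sum runs over such $w$.

The walk from the root first reaches a height $h\geq1$ at a uniformly distributed site, and it may visit $v$ afterwards. Thus $r_{h(v)}\ge m^{h-L}\sum_{h(w)=h}P_w(v)$, which we write as
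\begin{equation}
\sum_{w:\,h(w)=h}\pi(w,v)\le m^{L-h}r_h=\frac{m^{-h}}{u_h}.
\label{sumrule}
\end{equation}
This bound holds for every $v$ and every bias, however often the walker returns to the root.

\subsection{Coupling with free arms}

Give each site $v$ an independent Poisson clock of rate $r_{h(v)}$, and give each ring an independent mark $U$, uniform on $[0,1]$. The clock of $v$ is switched on at a time $\sigma_v$. For a leaf $\sigma_v=0$. Otherwise $\sigma_v$ is the first time at which some daughter of $v$ has rung $b$ times.

Let $\Gamma_v/r_{h(v)}$ be the delay between $\sigma_v$ and the $b$-th ring of $v$. The $\Gamma_v$ are independent copies of $\Gamma_0$. For a leaf $z$ with ancestors $z_0=z,z_1,\dots,z_L$, put
\[
t_j(z)=M\sum_{i<j}u_i\Gamma_{z_i}.
\]
Then $\sigma_v$ is the minimum of $t_{h(v)}(z)$ over the leaves $z$ below $v$. It depends only on the clocks strictly below $v$, and
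\begin{equation}
\Prob[\sigma_v\le Mx]\le m^{h(v)}F_{h(v)}(x).
\label{first}
\end{equation}

We now build the aggregate from these clocks. When $v$ rings, we deposit a particle there if $v$ belongs to the current sticky set $S$ and $U\le\mu_S(v)/r_{h(v)}$. A site cannot become sticky before one of its daughters has rung $b$ times, that is, before $\sigma_v$. So the clock of every sticky site is running, and by Eq.~(\ref{upper}) the site receives particles at the rate $\mu_S(v)$. These rates add up to one. We have therefore constructed the model of Section II, with particles released at the times of a unit rate Poisson process.

Let $T_J$ be the first time at which a site of height $J$ is sticky, and fix $x\in[x_l/e,ex_l]$. The $M/m^J$ subtrees of height $J$ have independent clocks, so Eqs.~(\ref{first}) and (\ref{trunc}) give
\begin{equation}
\Prob[T_J>Mx]\ge\left(1-m^JF_J(x)\right)^{M/m^J}=\exp\left\{-[1+O(e^{-cJ})]MF(x)\right\}.
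\label{TJlow}
\end{equation}

\subsection{The opposite bound}

For a leaf $z$ and $j<J$, define
\begin{equation}
D_j(z)=\sum_w\mathbf 1\{\sigma_w\le Mx\}\,\pi(w,z_j),
\end{equation}
where $w$ runs over the sites with $1\le h(w)<J$ that are not ancestors of $z$. No site below such a $w$ lies on the path of $z$. Hence $D_j(z)$ is independent of the clocks and marks on this path. By Eqs.~(\ref{first}), (\ref{sumrule}) and (\ref{dilute}),
\begin{equation}
\langle D_j(z)\rangle\le\sum_{h=1}^{J-1}\frac{F_h(x)}{u_h}\le\epsilon .
\label{meanD}
\end{equation}

Let $H=\lfloor L/2\rfloor$, and call the subtrees rooted at height $H$ \emph{blocks}. Write $D_j=D_j^{\rm in}+D_j^{\rm out}$, according to whether or not $w$ lies in the block of $z$.

\emph{Screening from other blocks is uniformly small.} If $w$ has height $h$ and lies in another block, then by symmetry all $m^{H-h}$ sites of that height in its block have the same value of $\pi(\cdot,z_j)$. Eq.~(\ref{sumrule}) then gives $\pi(w,z_j)\le m^{-H}/u_h$. The contributions to $D_j^{\rm out}(z)$ of the different subtrees of height $J$ are independent, and each is at most
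\[
\omega=2m^{J-H}(m+\lambda_0)^J\le e^{-cL}.
\]
Using $e^y\le1+(e-1)y$ on $[0,1]$ and Eq.~(\ref{meanD}), we get $\langle\exp(D_j^{\rm out}/\omega)\rangle\le\exp[(e-1)\epsilon/\omega]$. Markov's inequality and a sum over $z$ and $j$ give
\begin{equation}
\Prob\left[D_j^{\rm out}(z)>2\epsilon\ \text{for some }z,j\right]\le MJ\,e^{-(3-e)\epsilon/\omega}=O(e^{-L}).
\label{far}
\end{equation}

\emph{Good blocks.} Call a leaf $z$ \emph{early} if $t_J(z)\le Mx$, which has probability $F_J(x)$. Call it \emph{spoiled} if it is early and, for some $j<J$, one of the first $b$ marks of $z_j$ exceeds $1-2\epsilon-D_j^{\rm in}(z)$. The marks, the delays along the path, and the family of variables $D_j^{\rm in}(z)$ are mutually independent. By Eq.~(\ref{meanD}), a leaf is therefore spoiled with probability at most $3bJ\epsilon F_J(x)$.

A block is \emph{good} if it contains an early leaf and no spoiled leaf. This depends only on the clocks and marks in the block, so different blocks are good independently.

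Suppose that the paths of two leaves meet at height $a\le J$. They are disjoint below that height, so both leaves are early with probability at most $F_JF_a$. If the paths meet higher up, the probability is $F_J^2$. For a given leaf there are at most $m^a\le1/\tau_a$ partners with meeting height $a$. The Bonferroni inequality, with Eqs.~(\ref{dilute}) and (\ref{trunc}), now gives
\begin{equation}
\Prob[\text{a given block is good}]\ge m^HF_J\left(1-\epsilon-m^HF_J-3bJ\epsilon\right)
=m^HF(x)\left[1-O(e^{-c\sqrt L})\right].
\label{good}
\end{equation}

\emph{A good block produces a sticky site at height $J$.} Suppose that some block is good and that $D_j^{\rm out}(z)\le2\epsilon$ for all $z$ and $j$. We claim that $T_J\le Mx$.

The good block contains a site $v$ of height $J$ with $\sigma_v\le Mx$. Choose a leaf $z$ below $v$ with $t_J(z)=\sigma_v$. Then $\sigma_{z_j}=t_j(z)$ for every $j\le J$, since otherwise the initial part of the path could be replaced by a faster one. The leaf $z$ is early, and hence not spoiled.

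Assume that $T_J>Mx$. We show by induction on $j\le J$ that $z_j$ becomes sticky at the time $t_j(z)$. This is true for $j=0$. If it holds for some $j<J$, consider any of the first $b$ rings of $z_j$, which occur in $(t_j(z),t_{j+1}(z)]$. Just before this ring no site of height $J$ or more is sticky. No ancestor $z_i$ with $j<i<J$ is sticky either, because $\sigma_{z_i}\ge t_{j+1}(z)$. Every site in the sum of Eq.~(\ref{lower}) is therefore counted in $D_j(z)$, and
\[
\mu_S(z_j)/r_j\ge1-2\epsilon-D_j^{\rm in}(z).
\]
Since $z$ is not spoiled, all $b$ rings deposit a particle, and $z_{j+1}$ becomes sticky at the time $t_{j+1}(z)$. Taking $j=J$ contradicts $T_J>Mx$ and proves the claim.

There are $M/m^H$ blocks, so Eqs.~(\ref{far}) and (\ref{good}) yield
\begin{equation}
\Prob[T_J>Mx]\le\exp\left\{-[1-O(e^{-c\sqrt L})]MF(x)\right\}+O(e^{-L}).
\label{TJup}
\end{equation}

\subsection{From height $J$ to saturation}

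Let $T$ be the time at which the root becomes full. While the highest sticky sites are at height $j$, each of them receives particles at a rate of at least $m^{j-L}$, since the walker first reaches that height at a uniformly distributed site. This stage thus lasts a mean time of at most $bm^{L-j}$, and
\[
\langle T-T_J\rangle\le2bMm^{-J}.
\]
Given $n_l$, the time $T$ is a sum of $n_l$ independent exponential variables of unit mean. Therefore $\langle(T-n_l)^2\rangle=\langle n_l\rangle\le2bM$. With $\delta=m^{-J/2}$ as before, the Markov and Chebyshev inequalities show that $|n_l-T_J|\le2M\delta$ except with probability $O(e^{-cJ})$.

By Eq.~(\ref{slope}), a shift of $x$ by $2\delta$ changes $F(x)$ by a factor $1+O(e^{-cJ})$. Eqs.~(\ref{TJlow}) and (\ref{TJup}) then give, for $x_l/2\le x\le2x_l$,
\begin{equation}
\Prob[n_l>Mx]=\exp\left\{-[1+O(e^{-c\sqrt L})]MF(x)\right\}+O(e^{-cJ}).
\label{master}
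\end{equation}

Since $|e^{-(1+\eta)y}-e^{-y}|=O(|\eta|)$ uniformly for $y\ge0$ and $|\eta|\le1/2$, Eq.~(\ref{law}) holds on this interval. At its ends, Eq.~(\ref{slope}) gives $MF(x_l/2)\le e^{-c\sqrt L}$ and $MF(2x_l)\ge e^{c\sqrt L}$. Monotonicity in $x$ extends Eq.~(\ref{law}) to all $x\geq 0$. We also obtain the stronger tail bound
\begin{equation}
\Prob[n_l>2Mx_l]=O(e^{-cL^{2/3}}).
\label{tail}
\end{equation}

Finally, write
\[
\langle n_l^p\rangle=M^p\int_0^{2b}p\,x^{p-1}\Prob[n_l>Mx]\,dx .
\]
On $[0,2x_l]$, replacing the probability by $e^{-MF(x)}$ changes the integral by $O(x_l^pe^{-c\sqrt L})$. The range $x>2x_l$ contributes $O(e^{-cL^{2/3}})$, both here and in Eq.~(\ref{mom}). The integral in Eq.~(\ref{mom}) is of order $x_l^p=e^{-O(\sqrt L)}$, so both errors are of the claimed relative size. This completes the proof of (A).

\section{The Gumbel Law and the Phase Transition}

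\subsection{Fluctuations}

Put $Y_l=\nu_l(n_l/Mx_l-1)$. By Eq.~(\ref{slope}), $MF(x_l(1+y/\nu_l))\to e^y$ for fixed $y$. Eq.~(\ref{law}) then gives $\Prob[Y_l>y]\to\exp(-e^y)$.

The same two equations, with $\nu_l\asymp\sqrt L$, give $\Prob[|Y_l|>y]=O(e^{-cy})$ for $0\le y\le\nu_l$. Always $-\nu_l\le Y_l\le e^{O(\sqrt L)}$, and by Eq.~(\ref{tail}) the event $Y_l>\nu_l$ has probability $O(e^{-cL^{2/3}})$. Every moment of $Y_l$ is thus bounded, and so every moment converges. The limit law has mean $-\gamma_E$ and variance $\pi^2/6$. In particular,
\begin{equation}
\langle n_l\rangle=Mx_l\left[1+O(L^{-1/2})\right]
\label{meanx}
\end{equation}
uniformly for $\lambda\le\lambda_0$. We show below that $\nu_l=bK+O(1)$, which completes the proof of (B).

\subsection{The position of the front}

Insert Eq.~(\ref{kest}) and $\nu=bk+O(1)$ into Eq.~(\ref{saddle}) at $x=x_l$. This gives
\[
L\ln m=bk\ln s+b\sum_{j<k}\ln\tau_j-bk+\tfrac12\ln k+O(1).
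\]
We use this relation twice. With $\ln s=-\ln\tau_k+O(1)$ it determines $k$, and with $x_l=\nu/s$ it determines $x_l$:
\begin{align}
\sum_{j<k}\ln\frac{\tau_j}{\tau_k}&=\frac{L\ln m}{b}+O(k),\label{keq}\\
\ln x_l&=\ln\frac{bk}{e}-\frac{L\ln m}{bk}+\frac1k\sum_{j<k}\ln\tau_j+\frac{\ln k}{2bk}+O(k^{-1}).\label{xeq}
\end{align}
Both equations are uniform in $\lambda\le\lambda_0$. It remains to find $\tau_j$ for large $j$.

\emph{The case $\lambda\ne m$.} For $\theta<1$ we have $R_i/R_{i+j}=(1-\theta^i)[1+O(\theta^j)]$. For $\theta>1$ we have $R_i/R_{i+j}=\theta^{-j}(1-\theta^{-i})[1+O(\theta^{-j})]$. Summing the geometric series in Eq.~(\ref{tau}) gives, in both cases,
\begin{equation}
\tau_j=\kappa\Lambda^{-j}\left[1+O(e^{-cj})\right],
\end{equation}
with $\kappa$ as in Eq.~(\ref{off}). Since $L\ln m/b=\frac12K^2\ln\Lambda$, Eq.~(\ref{keq}) becomes $k^2=K^2+O(k)$. Thus $k=K+O(1)$ and $\nu_l=bK+O(1)$. Eq.~(\ref{xeq}) reads
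\[
\ln x_l=\ln\frac{b\kappa k}{e}-\frac{\ln\Lambda}{2}\left(\frac{K^2}{k}+k-1\right)+\frac{\ln k}{2bk}+O(k^{-1}).
\]
As $K^2/k+k=2K+O(K^{-1})$, Eq.~(\ref{off}) follows from Eq.~(\ref{meanx}).

\emph{The case $\lambda=m$.} Now $R_n=n$. Expanding $i/(i+j)$ in Eq.~(\ref{tau}), we find
\begin{equation}
\tau_j=\frac{m}{m-1}\,\frac{m^{-j}}{j}\left[1-\frac{m+1}{(m-1)j}+O(j^{-2})\right].
\end{equation}
By Stirling's formula,
\[
\sum_{j<k}\ln\tau_j=k\ln\frac{me}{(m-1)k}-\frac{k(k-1)}2\ln m-\frac{m+3}{2(m-1)}\ln k+O(1).
\]
Eq.~(\ref{keq}) again gives $k=K+O(1)$. In Eq.~(\ref{xeq}) the factor $k/e$ now cancels, and we obtain Eq.~(\ref{crit}). This proves (B) and (C).

The origin of the transition is visible in $\tau_j$. For $\lambda<m$ the flux to a tip grows as $m^j$, as it does for directed particles, and backward steps change only the amplitude. The ratio of the saturation density to that of the directed model tends to $m(m-\lambda)/(m^2-\lambda)$, which is $m/(m+1)$ for the simple random walk. For $\lambda>m$ the walker returns to the tip's neighborhood many times and the flux grows as $\lambda^j$. This changes the exponent of the density.

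\subsection{The critical window}

Let $K=\sqrt{2L/b}$, $\theta=e^{\alpha/K}$ and $E(y)=(e^y-1)/y$. Then
\[
\frac{R_i}{R_{i+j}}=\frac{i}{i+j}\,\frac{E(\alpha i/K)}{E(\alpha(i+j)/K)} .
\]
The derivative of $\ln E$ lies between $0$ and $1$. The last fraction therefore equals $1/E(\alpha j/K)$ up to a factor between $e^{-2|\alpha|i/K}$ and $e^{2|\alpha|i/K}$. Because of the weights $m^{-i}$ in Eq.~(\ref{tau}), it follows that, uniformly in $j$,
\begin{equation}
\ln\tau_j(\lambda)=\ln\tau_j(m)-\ln E(\alpha j/K)+O(K^{-1}).
\end{equation}
For $j\le k\asymp K$ the correction to $\ln\tau_j(m)$ is bounded, so Eq.~(\ref{keq}) still gives $k=K+O(1)$. In Eq.~(\ref{xeq}) the correction adds the Riemann sum
\[
-\frac1k\sum_{j<k}\ln E(\alpha j/K)=-\int_0^1\ln E(\alpha y)\,dy+O(K^{-1})
\]
to the critical value of $\ln x_l$. With Eq.~(\ref{meanx}) this proves (D).

\section{The Directed Limit and Digital Search Trees}

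For $\lambda=0$ we have $\tau_j=m^{-j}$ and $\kappa=1$. Apart from a rescaling and a negligible truncation, $MF(x)$ is then the solution of the linearized equation in Ref.~\cite{M}, and $MF(x_l)=1$ is the criterion used there to locate the front. Eq.~(\ref{law}) justifies this criterion and shows that the effect of the nonlinear terms is to exponentiate the linear solution. The density $m^{-\sqrt{2l/b}}$ of Ref.~\cite{M} acquires a prefactor of order $\sqrt l$. The standard deviation divided by the mean is asymptotic to $\pi/\sqrt{12bl}$.

For $m=2$ and $b=1$, Eq.~(\ref{off}) is exactly Eq.~(\ref{JT}) with $\langle n_l\rangle$ on the left. This proves Conjecture 1.3 of Ref.~\cite{JT}. Eq.~(\ref{gumbel}) shows that the Gaussian limit conjectured in Ref.~\cite{TV} does not hold.

The directed model also describes the digital search tree with $m$ equally likely letters and $b$ keys per node \cite{FR}. The probability that no node at depth $l-1$ is full after $n$ insertions obeys the recursion of Ref.~\cite{M} for $\Prob[n_l>n]$, with the same initial conditions. It therefore equals $\exp[-MF(n/M)]+O(e^{-c\sqrt l})$, uniformly in $n$.

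\section{Conclusions}

We have obtained the distribution and the moments of the number of particles in undirected DLA on a Cayley tree, for every branching number, capacity and bias. Although all arms interact through the diffusion field, saturation is decided by a race between arms that may be treated as independent. The reason is that the winner emerges while the arms are still dilute, as quantified by Eqs.~(\ref{dilute}) and (\ref{sumrule}). The transition predicted by Hastings and Halsey follows, together with the exact amplitudes and the crossover function.

We mention three problems that are not covered here.

\emph{Unequal branches.} If the walker prefers one daughter to the others, the isolated flux $r_j$ depends on the whole path. The coupling of Section IV survives, but the symmetry behind Eq.~(\ref{sumrule}) does not.

\emph{Stochastic screening and disorder.} These two variants were proposed in Ref.~\cite{M}. With stochastic screening a full site can increase the flux to its sister, so Eq.~(\ref{upper}) needs a replacement. With quenched capacities, the sample to sample fluctuations of $\langle n_l\rangle$ remain to be found.

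\emph{Strong bias.} Our estimates require $\lambda$ to be bounded. If $\ln\lambda$ is comparable to $l$, the scale $K$ stays finite, and we would not expect a Gumbel limit.

\appendix

\section{The Flux to an Isolated Tip}

We prove Eq.~(\ref{rj}), with
\begin{equation}
u_a=m^{-L}+(m-1)\sum_{n=a+1}^Lm^{-n}\,\frac{R_{n-a}}{R_n}.
\label{ua}
\end{equation}
Comparison with Eq.~(\ref{tau}) gives $u_a-\tau_a=(m-1)\sum_{n>L}m^{-n}(1-R_{n-a}/R_n)$, which lies in $[0,m^{-L}]$.

Fix a site $v$ of height $j$. Let $f_a$ be the probability that the walk started at its ancestor of height $a$ visits $v$, so that $f_j=1$ and $f_L=r_j$. By the gambler's ruin formula, a walker that steps from this ancestor into a side branch reaches the leaves before returning with probability $1/R_a$. Conditioning on the first step gives
\begin{equation}
f_{a-1}-f_a=\lambda(f_a-f_{a+1})+(m-1)\frac{f_a}{R_a},\qquad j<a\le L,
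\label{harm}
\end{equation}
with the convention $f_{L+1}=f_L$. These equations determine all $f_a$ from $f_L$.

We check that $u_a$ solves them. Put $\Sigma_a=\sum_{n=a+1}^Lm^{-n}\theta^{n-a}/R_n$. From $R_{i+1}-R_i=\theta^i$ and $\lambda=m\theta$ we get
\[
u_{a-1}-u_a=(m-1)\left(\frac{m^{-a}}{R_a}+\Sigma_a\right),\qquad
\lambda(u_a-u_{a+1})=(m-1)\,m\,\Sigma_a .
\]
From $R_n=R_{n-a}+\theta^{n-a}R_a$ we get
\[
\frac{u_a}{R_a}=\frac{m^{-a}}{R_a}-(m-1)\Sigma_a .
\]
Together these give Eq.~(\ref{harm}). Hence $f_a=u_a/u_j$, and $r_j=u_L/u_j=1/(Mu_j)$.

\section{The Lower Tail of $X$}

We prove Eq.~(\ref{saddle}) by exponential tilting, a standard method for such random series \cite{Lif}. We include the argument because uniformity in $\lambda$ is needed.

Under the law of $X$ reweighted by $e^{\phi(s)-sX}$, the variable $sX$ is distributed as $\sum_jq_j\Gamma_j$, with mean $\nu$ and variance $V$. Let $g$ be the density of $sX-\nu$ under this law. Undoing the reweighting gives
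\begin{equation}
F(x)=e^{\nu-\phi(s)}\int_{-\infty}^0e^yg(y)\,dy,\qquad xF'(x)=\nu\,e^{\nu-\phi(s)}g(0).
\label{tilt}
\end{equation}

The Fourier transform of $g$ is $\psi(\xi)=\prod_j[e^{-i\xi q_j}/(1-i\xi q_j)]^b$. At least $k$ of the $q_j$ are $1/2$ or larger, so
\[
|\psi(\xi)|\le(1+\xi^2/4)^{-bk/2}.
\]
All $q_j$ are at most one, so $\ln\psi=-V\xi^2/2+O(V|\xi|^3)$ for $|\xi|\le1/2$. In this range we thus have $|\psi-e^{-V\xi^2/2}|=O(V|\xi|^3e^{-cV\xi^2})$, whose integral is $O(1/V)$. The range $|\xi|>1/2$ contributes $O(e^{-ck})$. Fourier inversion gives
\[
g(y)=\frac{e^{-y^2/2V}}{\sqrt{2\pi V}}+O(V^{-1})
\]
uniformly in $y$. Substituting this into Eq.~(\ref{tilt}) and using $V=\nu+O(1)$ proves Eq.~(\ref{saddle}).

\end{document}
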